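\documentclass[leqno,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\metric}{\langle\,,\,\rangle}
\newcommand{\Dp}{\Delta_{p,f}}
\newcommand{\Wz}{W^{1,p}_0}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[A short existence proof for Yamabe type equations]{A short existence proof
for Yamabe type equations with a sign-changing nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

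\begin{abstract}
Bianchini, Mari and Rigoli obtained bounded positive solutions of
$$
\Delta_{p,f}u+a(x)u^{p-1}-b(x)F(u)=0,
$$
with $b$ of variable sign, on manifolds where $-\Delta_{p,f}$ and its perturbation
by the potential $a$ are subcritical. We give a short proof of their two existence
theorems in full generality. A weighted first eigenfunction provides a uniform
supersolution, and one test function gives all the lower bounds. The only elliptic
estimates used are the Harnack inequality and the interior $C^{1,\alpha}$ estimate.
We also answer a question of the same authors: their smallness condition on $b_-$
can be dropped if one asks for a bounded positive solution, but not if one asks for
a solution with positive infimum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, I: the prescribed scalar curvature problem}

Let $(M,\metric)$ be a connected, non-compact Riemannian manifold of dimension
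$m\ge3$ and scalar curvature $s$, and let $\widetilde s\in C^\infty(M)$. The
conformal metric $u^{4/(m-2)}\metric$ has scalar curvature $\widetilde s$ exactly
when $u>0$ solves
\begin{equation}\label{yamabe}
Lu=\frac{\widetilde s}{c_m}\,u^{\frac{m+2}{m-2}},\qquad\text{where}\quad
L\doteq-\Delta+\frac{s}{c_m},\quad c_m\doteq\frac{4(m-1)}{m-2}.
\end{equation}
We then say that this metric \emph{realizes} $\widetilde s$. It is called
\emph{uniformly equivalent} to $\metric$ if $u$ lies between two positive constants.

Sign-changing functions $\widetilde s$ were treated by Ni \cite{Ni} on Euclidean
space, by Aviles and McOwen \cite{AM} and by Ratto, Rigoli and V\'eron \cite{RRV} in
negative curvature, and by Bianchini, Mari and Rigoli \cite{BMR0} on manifolds with
a pole. In \cite{BMR}, the last three authors replaced all assumptions on sectional
curvature and topology by two spectral ones. The first is that $M$ is
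non-parabolic. The second is that $L$ is subcritical (Definition \ref{def_sub}),
which is then true if $s\ge0$ or if $L$ has a positive Green function.

\begin{Theorem}[\cite{BMR}, Theorems 1.5, 1.6 and 2.3]\label{teo_geo}
Let $M$ be non-parabolic, let $L$ be subcritical, and let the positive part of
$\widetilde s$ have compact support.
\begin{itemize}
\item[$(I)$] Suppose that $c^{-1}|\widetilde s|\le -s\le c|\widetilde s|$ outside a
compact set, for some $c>0$. There is $\delta>0$ such that, if
$\widetilde s\le\delta$, a uniformly equivalent metric realizes $\widetilde s$.
\item[$(II)$] Suppose that $s\ge0$ outside a compact set and that
$s,\widetilde s\in L^1(M)$. For every $C>0$, some metric not exceeding $C\metric$
realizes $\widetilde s$. It can be taken uniformly equivalent to $\metric$ if $s$
and $\widetilde s$ have compact support.
\end{itemize}
\end{Theorem}

Our purpose is to give a short proof of the analytic theorems behind this result.
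The method also settles the Question at the end of Section 1 of \cite{BMR}, which
asks whether $\widetilde s\le\delta$ can be removed from $(I)$, possibly at the
price of uniform equivalence.

\begin{Theorem}\label{teo_question}
In case $(I)$ of Theorem \ref{teo_geo}, and without the condition
$\widetilde s\le\delta$, equation \eqref{yamabe} has infinitely many bounded
positive solutions. On hyperbolic space there are functions $\widetilde s$ as in
$(I)$ which no uniformly equivalent metric realizes.
\end{Theorem}

\section{Introduction, II: the quasilinear statements}

From now on $M$ is a connected Riemannian manifold without boundary, not necessarily
complete. Let $p\in(1,+\infty)$, $f\in C^\infty(M)$ and $a,b\in L^\infty_\loc(M)$.
We look for weak solutions of
\begin{equation}\label{eq}
\Dp u+a\,u^{p-1}-b\,F(u)=0\quad\text{on }M,\qquad
\Dp u\doteq e^{f}\,\mathrm{div}\big(e^{-f}|\nabla u|^{p-2}\nabla u\big).
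\end{equation}
As in \cite{BMR}, the nonlinearity is always assumed to have the form
\begin{equation}\label{assu_F}
F(t)=g(t)\,t^{p-1}\qquad\text{for }t\ge0,
\end{equation}
where $g$ is continuous and strictly increasing, $g(0)=0$ and $g(+\infty)=+\infty$.

\begin{Notation}
Integrals and function spaces refer to the measure $\di\mu_f=e^{-f}\di x$, and
inequalities between measurable functions hold almost everywhere. We write
$b_\pm=\max\{\pm b,0\}$, and $1_K$ for the characteristic function of $K$. In
$C^{1,\alpha}_\loc(M)$ the exponent may depend on the compact set.
\end{Notation}

\begin{Definition}\label{def_sub}
For $V\in L^\infty_\loc(M)$, set
$Q_V(\varphi)\doteq\int_M\big(|\nabla\varphi|^p-V|\varphi|^p\big)$. We call $Q_V$
\emph{subcritical} if there is a \emph{weight} $0\le w\in L^1_\loc(M)$,
$w\not\equiv0$, such that
\begin{equation}\label{hardy}
\int_M w|\varphi|^p\le Q_V(\varphi)\qquad\text{for all }\varphi\in\lip_c(M).
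\end{equation}
\end{Definition}

The main results of \cite{BMR} are the next two theorems.

\begin{Theorem}[\cite{BMR}, Theorem 2.1]\label{teo_one}
Let $Q_0$ and $Q_a$ be subcritical, and suppose that
\begin{itemize}
\item[$i)$] $b_-$ has compact support;
\item[$ii)$] $a\le cb$ outside a compact set, for some $c>0$;
\item[$iii)$] $(\theta b_+-a)_+\in L^1(M)$, for some $\theta>0$.
\end{itemize}
There is $\delta>0$ such that, if $b\ge-\delta$, then \eqref{eq} has a bounded
positive solution $u\in C^{1,\alpha}_\loc(M)$. One can achieve $\inf_Mu>0$ if $ii)$
and $iii)$ are strengthened to
\begin{itemize}
\item[$iv)$] $c^{-1}b_+\le a\le cb_+$ outside a compact set, for some $c>0$.
\end{itemize}
\end{Theorem}

\begin{Theorem}[\cite{BMR}, Theorem 2.2]\label{teo_two}
Let $Q_0$ and $Q_a$ be subcritical. Suppose that $b_-$ has compact support, that
$a\le0$ outside a compact set, and that $a,b\in L^1(M)$. Then \eqref{eq} has
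distinct positive solutions $u_k\in C^{1,\alpha}_\loc(M)$, $k\in\mathbb N$, with
$\|u_k\|_{\infty}\to0$. If $a$ and $b$ have compact support, one can achieve
$\inf_Mu_k>0$ for every $k$.
\end{Theorem}

\begin{Remark}
Our $\delta$ depends on $b$ only through the constant $c$ and a compact set outside
which $b\ge0$ and $a\le cb$. It is given by \eqref{delta} in terms of a Harnack
constant, whereas in \cite{BMR} it comes from an argument by contradiction.
\end{Remark}

The first part of Theorem \ref{teo_question} is a special case of the following
complement.

\begin{Theorem}\label{teo_three}
If $Q_0$ and $Q_a$ are subcritical and $i)$, $ii)$, $iii)$ hold, then \eqref{eq}
has infinitely many bounded positive solutions in $C^{1,\alpha}_\loc(M)$, whatever
the size of $b_-$.
\end{Theorem}

The only proof of Theorems \ref{teo_one} and \ref{teo_two} known to us is the
original one. It first solves Dirichlet problems with $b_+$ in place of $b$, and
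bounds their solutions by a blow-up argument and a logarithmic energy estimate. Both
bounds use the ground state alternative of Pinchover and Tintarev \cite{PT}, which
\cite{BMR} proves on manifolds by means of a capacity theory, a pasting lemma and an
obstacle problem. The solutions are ordered by a comparison principle that rests on
Picone's inequality, the Hopf lemma and boundary regularity. None of these tools is
needed here. We argue as follows.
\begin{itemize}
\item[(1)] Outside a large compact set $K$ we lower $a$ to $\min\{a,0\}$, and on
each domain of an exhaustion we take the first eigenfunction with weight $1_K$.
Harnack's inequality controls it on $K$, and the sign of the potential controls it
elsewhere. Subcriticality, applied to the eigenfunction itself, keeps the eigenvalue
away from zero.
\item[(2)] An affine function of the eigenfunction is a supersolution of
\eqref{eq}, with bounds independent of the domain. Below it we find a solution
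$u_j\ge0$ with constant boundary value.
\item[(3)] The test function $(\tau-u_j)_+$, with $\tau$ small, shows that the
limit of $u_j$ is not zero. It also gives the positive infimum.
\end{itemize}

Three ideas are kept from \cite{BMR}: constant boundary values on an exhaustion,
absorbing $b_-$ in a compactly supported increase of $a$, and playing the Hardy
inequality for $Q_0$ against $iii)$. The eigenvalue in (1) is a local version of the
constant $c_B$ of \cite[Section 3]{PT}, and its positivity in the limit also follows
from the theory developed there. Weighted eigenfunctions on an exhaustion are a
familiar device, see \cite[Section 1]{PRS} and \cite{PP}. For semilinear equations,
supersolutions are derived from a spectral condition on the set $\{b\le0\}$ in
\cite{LTY} and \cite[Section 4]{AR}. The truncation in (2) is a classical
variational form of the method of sub- and supersolutions, compare
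\cite[Chapter I]{St}. The new point is that lowering the potential turns the
eigenfunctions into uniform barriers, which makes a priori upper estimates for
\eqref{eq} unnecessary.

Section \ref{sec_prelim} states the two estimates that we quote. Section
\ref{sec_proof} contains the whole proof of Theorems \ref{teo_one} and
\ref{teo_two}. Theorem \ref{teo_three} is proved in Section \ref{sec_three}, and the
geometric statements in Section \ref{sec_geo}.

\section{Preliminaries}\label{sec_prelim}

\begin{Theorem}\label{teo_local}
Let $\Omega\Subset M$ be a connected open set, let $K\subset\Omega$ be compact and
let $A>0$. There are constants $C\ge1$ and $\alpha\in(0,1)$, depending only on
$A,K,\Omega,p,f$ and the metric, with the following properties.
\begin{itemize}
\item[$(1)$] \emph{[Harnack inequality]} If $0\le v\in W^{1,p}_\loc(\Omega)$ solves
$-\Dp v=q\,v^{p-1}$ with $|q|\le A$, then $v$ is continuous and
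$\max_Kv\le C\min_Kv$.
\item[$(2)$] \emph{[Interior regularity]} If $u\in W^{1,p}_\loc(\Omega)$ solves
$-\Dp u=q$, with $|u|\le A$ and $|q|\le A$, then $u\in C^1(\Omega)$ and
$\|u\|_{C^{1,\alpha}(K)}\le C$.
\end{itemize}
\end{Theorem}

Item (1) is due to Serrin \cite{Se}, see also \cite[Chapter 7]{PS}. Item (2) is due
to DiBenedetto \cite{DB} and Tolksdorf \cite{To}. Both are applied in charts, and
(1) passes to $K$ along chains of balls in $\Omega$.

If $Q_0$ is subcritical then $M$ is non-compact, since otherwise $\varphi=1$ would
violate \eqref{hardy}. By an \emph{exhaustion} we mean a sequence of smooth,
connected open sets $\Omega_j\Subset\Omega_{j+1}\Subset M$ whose union is $M$. The
Poincar\'e inequality and Rellich's theorem hold for $\Wz(\Omega_j)$. In particular,
an element of this space with zero gradient is zero. We extend such functions by
zero to $M$. They satisfy \eqref{hardy}, by density and Fatou's lemma.

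\section{Proofs of Theorems \ref{teo_one} and \ref{teo_two}}\label{sec_proof}

Let $w_0$ and $w$ be weights for $Q_0$ and $Q_a$. Fix a compact set $K$ with
$\int_Kw>0$ and an exhaustion $\{\Omega_j\}$ with $K\subset\Omega_1$, and define
$$
V\doteq a\quad\text{on }K,\qquad V\doteq\min\{a,0\}\quad\text{on }M\setminus K.
$$
The barriers are given by the next lemma, which involves neither $b$ nor $F$.

\begin{Lemma}\label{lem_barrier}
There are constants $\lambda>0$, $H>1$ and functions $h_j\in1+\Wz(\Omega_j)$ such
that, for every $j$,
\begin{equation}\label{barrier}
1\le h_j\le H,\qquad -\Dp h_j\ge(V+\lambda1_K)\,h_j^{p-1}\qquad\text{on }\Omega_j.
\end{equation}
\end{Lemma}

\begin{proof}
Set $A\doteq\|a\|_{L^\infty(\Omega_1)}$ and
$$
\Lambda_j\doteq\inf\Big\{Q_V(v)\ :\ v\in\Wz(\Omega_j),\ \int_K|v|^p=1\Big\}.
$$
Since $V\le a$, we have $0\le\Lambda_j\le\Lambda_1<+\infty$. Since $V\le A1_K$,
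every competitor satisfies $\int|\nabla v|^p\le Q_V(v)+A$. By Rellich's theorem the
infimum is therefore attained, at a function $v_j$ that we may take non-negative. It
solves
\begin{equation}\label{eigen}
-\Dp v_j=(V+\Lambda_j1_K)\,v_j^{p-1}\qquad\text{on }\Omega_j.
\end{equation}
On $\Omega_1$ the potential in \eqref{eigen} is bounded by $A+\Lambda_1$. By
Harnack's inequality, we can multiply $v_j$ by a positive constant so that
$$
1\le v_j\le C\qquad\text{on }K,
$$
with $C$ independent of $j$. Test \eqref{eigen} with $(v_j-C)_+$. This function
vanishes on $K$, and $V\le0$ elsewhere, so its gradient is zero. Thus $v_j\le C$ on
$\Omega_j$. Testing with $v_j$ gives
$$
\Lambda_jC^p\mu_f(K)\ge\Lambda_j\int_Kv_j^p=Q_V(v_j)\ge Q_a(v_j)\ge\int_Kw .
$$
Hence $\Lambda_j\ge2\lambda$, where
$\lambda\doteq\big(2C^p\mu_f(K)\big)^{-1}\int_Kw>0$.

Choose $R>0$ so large that
$(A+2\lambda)\big[1-\big(\frac{R}{1+R}\big)^{p-1}\big]\le\lambda$, and put
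$$
h_j\doteq1+Rv_j,\qquad H\doteq1+RC,\qquad q_j\doteq(Rv_j/h_j)^{p-1}\in[0,1].
$$
By \eqref{eigen}, $-\Dp h_j\ge(V+2\lambda1_K)\,q_j\,h_j^{p-1}$. Outside $K$ we have
$Vq_j\ge V$, because $V\le0$. On $K$ we have $v_j\ge1$, so the choice of $R$ yields
$$
(V+2\lambda)q_j\ge V+2\lambda-(A+2\lambda)(1-q_j)\ge V+\lambda.
$$
This proves \eqref{barrier}.
\end{proof}

Both theorems are contained in the following statement.

\begin{Proposition}\label{prop_main}
Suppose that $b\ge0$ and $a\le cb$ on $M\setminus K$, for some $c\ge0$, and that
$\rho\doteq(\theta b_+-a)_+\in L^1(M)$, for some $\theta>0$. If $\eps>0$ satisfies
\begin{equation}\label{condeps}
g(\eps)\ge c,\qquad \|b_-\|_{\infty}\,g(H\eps)\le\lambda,
\end{equation}
then \eqref{eq} has a solution $u\in C^{1,\alpha}_\loc(M)$ with $0<u\le H\eps$. If
$\rho$ has compact support, then $\inf_Mu>0$.
\end{Proposition}

\begin{proof}
Write \eqref{eq} as $-\Dp u=N(x,u)$, where
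$N(x,t)\doteq\big(a(x)-b(x)g(t)\big)t^{p-1}$.

\smallskip
\noindent\textbf{Step 1: solutions on $\Omega_j$.} Let $t\in[\eps,H\eps]$. By
\eqref{condeps}, $a-bg(t)\le a+\lambda$ on $K$, and
$a-bg(t)\le a-cb\le\min\{a,0\}$ outside $K$. So $a-bg(t)\le V+\lambda1_K$, and
\eqref{barrier} shows that $h\doteq\eps h_j$ satisfies
\begin{equation}\label{super}
-\Dp h\ge N(x,h)\qquad\text{on }\Omega_j.
\end{equation}
The truncation $N_j(x,t)\doteq N\big(x,\min\{t_+,h(x)\}\big)$ is bounded on
$\Omega_j\times\R$ and continuous in $t$. Hence the functional
$$
u\longmapsto\int_{\Omega_j}\Big(\frac1p|\nabla u|^p-\int_0^{u}N_j(x,t)\,\di t\Big)
$$
is coercive and weakly lower semicontinuous on $\eps+\Wz(\Omega_j)$. It has a
minimizer $u_j$, which solves $-\Dp u_j=N_j(x,u_j)$.

Since $N_j=0$ for $t\le0$, testing with $(u_j)_-$ gives $u_j\ge0$. Since
$N_j(x,t)=N(x,h)$ for $t\ge h$, testing the equation and \eqref{super} with
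$(u_j-h)_+$ gives
$$
\int_{\{u_j>h\}}\big\langle|\nabla u_j|^{p-2}\nabla u_j-|\nabla h|^{p-2}\nabla h,\,
\nabla u_j-\nabla h\big\rangle\le0.
$$
The integrand is positive wherever $\nabla u_j\ne\nabla h$, so $(u_j-h)_+=0$. Thus
$0\le u_j\le h\le H\eps$, and $u_j$ solves \eqref{eq} on $\Omega_j$.

\smallskip
\noindent\textbf{Step 2: the limit.} By Theorem \ref{teo_local}$(2)$ and the
Arzel\`a--Ascoli theorem, a subsequence, still called $u_j$, converges in
$C^1_\loc(M)$ to a solution $u\in C^{1,\alpha}_\loc(M)$ of \eqref{eq} with
$0\le u\le H\eps$. The potential $a-bg(u)$ is locally bounded, so by Harnack's
inequality either $u>0$ or $u\equiv0$.

\smallskip
\noindent\textbf{Step 3: lower bounds.} Take any $\tau\in(0,\eps)$ with
$g(\tau)\le\theta$, and test the equation for $u_j$ with
$\psi_j\doteq(\tau-u_j)_+\in\Wz(\Omega_j)$. Where $\psi_j>0$ we have
$bg(u_j)-a\le\rho$, and therefore
\begin{equation}\label{lower}
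\int_Mw_0\,\psi_j^p\le\int_{\Omega_j}|\nabla\psi_j|^p
=\int_{\Omega_j}\big(bg(u_j)-a\big)u_j^{p-1}\psi_j
\le\int_{\Omega_j}\rho\,u_j^{p-1}\psi_j .
\end{equation}
Suppose that $u\equiv0$. The last integrand is at most $\tau^p\rho\in L^1(M)$ and
tends to zero pointwise, while $\psi_j\to\tau$. By dominated convergence and Fatou's
lemma, $\tau^p\int_Mw_0\le0$, which is false. Hence $u>0$.

If $\rho$ vanishes outside a compact set $K'$, choose $\tau$ so that also
$\tau<u$ on $K'$. For large $j$ we have $\psi_j=0$ on $K'$, so the right-hand side
of \eqref{lower} is zero and $\psi_j\equiv0$. In the limit, $u\ge\tau$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_one}]
By $i)$ and $ii)$, we can take $K$ so large that $b\ge0$ and $a\le cb$ outside it.
Set
\begin{equation}\label{delta}
\eps\doteq g^{-1}(c),\qquad\delta\doteq\frac{\lambda}{g(H\eps)}.
\end{equation}
If $b\ge-\delta$ then \eqref{condeps} holds, and Proposition \ref{prop_main} gives
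the solution. Under $iv)$ we take $\theta=1/c$, and then $\rho$ is bounded and has
compact support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_two}]
Take $K$ so large that $a\le0\le b$ outside it. Proposition \ref{prop_main} applies
with $c=0$ and $\theta=1$, because $\rho\le|a|+|b|$. Now \eqref{condeps} holds for
every small $\eps$, so there are positive solutions with arbitrarily small supremum.
Among them we select a sequence whose suprema decrease strictly to zero. If $a$ and
$b$ have compact support, so does $\rho$.
\end{proof}

\section{Proof of Theorem \ref{teo_three}}\label{sec_three}

We keep the barriers, and let the boundary value adjust itself so that the solution
is small on $K$. Take $K$ and $\eps$ as in the proof of Theorem \ref{teo_one}. It
suffices to find, for every small $\sigma>0$, a bounded positive solution with
$u\le\sigma$ on $K$. Define
$$
N^\sigma(x,t)\doteq\big(a-b_+g(t)+b_-g(\min\{t,\sigma\})\big)t^{p-1},\qquad
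\eta\doteq\|b_-\|_\infty\,g(\sigma).
$$
Then $N^\sigma(x,t)=N(x,t)$ if $x\notin K$ or $t\le\sigma$. For $t\in[0,H\eps]$, the
coefficient of $t^{p-1}$ is bounded on $\Omega_1$ independently of $\sigma$. So the
solutions of $-\Dp u=N^\sigma(x,u)$ on $\Omega_1$ with values in $[0,H\eps]$ satisfy
$\max_Ku\le C_1\min_Ku$, with $C_1$ independent of $\sigma$. Let $\sigma$ be so
small that
\begin{equation}\label{smallsigma}
\eta\le\lambda,\qquad\eta\,C_1^p\mu_f(K)<\int_Kw .
\end{equation}
By the first inequality, \eqref{super} holds with $N^\sigma$ in place of $N$.

Let $N^\sigma_j$ be the truncation of $N^\sigma$ defined as in Step 1. For
$z\in L^p(\Omega_j)$, put
$$
\beta(z)\doteq\eps\Big(1-\frac{C_1}{\sigma\mu_f(K)}\int_K|z|\Big)_+\in[0,\eps],
$$
and let $Tz\in\beta(z)+\Wz(\Omega_j)$ solve $-\Dp(Tz)=N^\sigma_j(x,z)$. The function
$Tz-\beta(z)$ is the unique minimizer of a strictly convex functional on
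$\Wz(\Omega_j)$. The data are uniformly bounded, so $T$ has relatively compact range
in $L^p(\Omega_j)$. It is continuous on $L^p(\Omega_j)$, because the data depend
continuously on $z$ and weak limits of minimizers minimize the limit functional.
Schauder's theorem gives a fixed point $u_j$. As $0\le\beta(u_j)\le\eps$, the two
tests of Step 1 show that $0\le u_j\le\eps h_j$. Hence
$-\Dp u_j=N^\sigma(x,u_j)$ on $\Omega_j$.

We claim that $\beta(u_j)>0$. Otherwise $u_j\in\Wz(\Omega_j)$ and $\int_Ku_j>0$,
so $\min_Ku_j>0$. Testing with $u_j$ then gives
$$
\big(\min_Ku_j\big)^p\int_Kw\le Q_a(u_j)\le\eta\int_Ku_j^p
\le\eta\,C_1^p\mu_f(K)\big(\min_Ku_j\big)^p,
$$
against \eqref{smallsigma}. By the claim, the mean of $u_j$ on $K$ is less than
$\sigma/C_1$. Thus $u_j\le\sigma$ on $K$, and $u_j$ solves \eqref{eq} on $\Omega_j$.

Step 2 now produces a solution $0\le u\le H\eps$ on $M$, with $u\le\sigma$ on $K$.
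If $u\equiv0$, then $\beta(u_j)\to\eps$. The function $\psi_j$ of Step 3 then lies
in $\Wz(\Omega_j)$ for large $j$, and \eqref{lower} gives the same contradiction as
before. Hence $u>0$. \qed

\section{Proofs of the geometric results, and a final comment}\label{sec_geo}

Equation \eqref{yamabe} is \eqref{eq} with
$$
p=2,\qquad f=0,\qquad a=-\frac{s}{c_m},\qquad b=-\frac{\widetilde s}{c_m},\qquad
g(t)=t^{\frac4{m-2}},
$$
and its positive $C^1$ weak solutions are smooth. The quadratic form of $L$ is
$Q_a$.

We recall why a positive Green function for $-\Delta-W$, with $W$ smooth, makes
$Q_W$ subcritical. Integrating it against a non-zero $0\le\chi\in C^\infty_c(M)$
gives a smooth $\phi>0$ with $-\Delta\phi-W\phi=\chi$. Testing with
$\varphi^2/\phi$ yields $\int(\chi/\phi)\varphi^2\le Q_W(\varphi)$. In particular
$Q_0$ is subcritical if $M$ is non-parabolic, that is, if $-\Delta$ has a positive
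Green function (see \cite{Gr}).

\begin{proof}[Proof of Theorem \ref{teo_geo}]
Case $(I)$ is Theorem \ref{teo_one} under $iv)$, and case $(II)$ is Theorem
\ref{teo_two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_question}]
The first assertion follows from Theorem \ref{teo_three}. For the second we combine
the Omori--Yau maximum principle \cite{Ya} with an eigenvalue bound of the kind used
in \cite[Remark 6.4]{BMR}. On the hyperbolic space $\HH^m$ of curvature $-1$, the
constant $a=m(m-2)/4$ is below the bottom of the spectrum, $(m-1)^2/4$. So $Q_0$ and
$Q_a$ are subcritical. Let $B$ be a ball with first Dirichlet eigenvalue
$\lambda_1(B)$. Choose a smooth $b\le1$ that equals $1$ outside a compact set and
equals $-\ell$ on $B$, where $\ell>\lambda_1(B)/a$.

Suppose that $u$ is a solution with $u_*\doteq\inf u>0$. By the Omori--Yau
principle there are points $x_k$ with $u(x_k)\to u_*$ and $\Delta u(x_k)\ge-1/k$.
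Since $\Delta u\le(g(u)-a)u$, we get $g(u_*)\ge a$. Then $-\Delta u\ge\ell a\,u$ on
$B$. Testing with $\varphi^2/u$, for $\varphi\in\lip_c(B)$, gives
$\ell a\le\lambda_1(B)$, a contradiction.
\end{proof}

\begin{Remark}
The first part of \cite[Theorem 2.3$(I)$]{BMR} translates the first part of Theorem
\ref{teo_one} into geometric terms. In that translation $iii)$ should read
$(\theta\widetilde s_-+s)_+\in L^1(M)$. The condition
$(\theta\widetilde s_--s_-)_+\in L^1(M)$ printed in the arXiv version is not enough.
Indeed, it holds on $\mathbb S^2\times\R^3$ with $\widetilde s\equiv0$, together
with the other hypotheses, and there the Omori--Yau principle excludes bounded
positive solutions of $c_m\Delta u=2u$. With the corrected condition the statement
follows from Theorem \ref{teo_one}, and Theorem \ref{teo_three} removes the
restriction $\widetilde s\le\delta$ from it.
\end{Remark}

\begin{thebibliography}{99}

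\bibitem{AR} G. Albanese and M. Rigoli, \emph{Lichnerowicz-type equations with
sign-changing nonlinearities on complete manifolds with boundary}, J. Differential
Equations \textbf{263} (2017); arXiv:1708.04602.

\bibitem{AM} P. Aviles and R. McOwen, \emph{Conformal deformations of complete
manifolds with negative curvature}, J. Differential Geom. \textbf{21} (1985),
269--281.

\bibitem{BMR0} B. Bianchini, L. Mari and M. Rigoli, \emph{Yamabe type equations with
sign-changing nonlinearities on non-compact Riemannian manifolds}, J. Funct. Anal.
\textbf{268} (2015), 1--72.

\bibitem{BMR} B. Bianchini, L. Mari and M. Rigoli, \emph{Yamabe type equations with
a sign-changing nonlinearity, and the prescribed curvature problem}, J. Differential
Equations \textbf{260} (2016), 7416--7497. We follow the numbering of
arXiv:1404.3118.

\bibitem{DB} E. DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions
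of degenerate elliptic equations}, Nonlinear Anal. \textbf{7} (1983), 827--850.

\bibitem{Gr} A. Grigor'yan, \emph{Analytic and geometric background of recurrence
and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math.
Soc. \textbf{36} (1999), 135--249.

\bibitem{LTY} P. Li, L.-F. Tam and D. Yang, \emph{On the elliptic equation
$\Delta u+ku-Ku^p=0$ on complete Riemannian manifolds and their geometric
applications}, Trans. Amer. Math. Soc. \textbf{350} (1998), 1045--1078.

\bibitem{Ni} W.-M. Ni, \emph{On the elliptic equation
$\Delta u+K(x)u^{(n+2)/(n-2)}=0$, its generalizations, and applications in
geometry}, Indiana Univ. Math. J. \textbf{31} (1982), 493--529.

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Existence and
non-existence results for a logistic-type equation on manifolds}, Trans. Amer. Math.
Soc. \textbf{362} (2010); arXiv:0706.0150.

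\bibitem{PP} Y. Pinchover and G. Psaradakis, \emph{On positive solutions of the
$(p,A)$-Laplacian with potential in Morrey space}, Anal. PDE \textbf{9} (2016),
1317--1358.

\bibitem{PT} Y. Pinchover and K. Tintarev, \emph{Ground state alternative for
$p$-Laplacian with potential term}, Calc. Var. Partial Differential Equations
\textbf{28} (2007), 179--201; arXiv:math/0511039.

\bibitem{PS} P. Pucci and J. Serrin, \emph{The maximum principle}, Birkh\"auser,
Basel, 2007.

\bibitem{RRV} A. Ratto, M. Rigoli and L. V\'eron, \emph{Scalar curvature and
conformal deformation of hyperbolic space}, J. Funct. Anal. \textbf{121} (1994),
15--77.

\bibitem{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear
equations}, Acta Math. \textbf{111} (1964), 247--302.

\bibitem{St} M. Struwe, \emph{Variational methods}, fourth edition, Springer,
Berlin, 2008.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear
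elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Ya} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds},
Comm. Pure Appl. Math. \textbf{28} (1975), 201--228.

\end{thebibliography}

\end{document}
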